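\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NC}{\mathrm{NC}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}

\title{The Remote Point Problem without Small Bias Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $\mcG$ be a fixed finite group. Arvind and Srinivasan showed how
  to find a point at distance $\frac{cn\log k}{k}$ from a given subgroup
  of $\mcG^n$ of dimension $k\le n/2$. They gave an $\NC^2$ algorithm
  for Abelian $\mcG$, based on small bias spaces, and a separate
  polynomial-time algorithm for arbitrary $\mcG$. We prove both results
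  with one elementary algorithm: in each block of coordinates, choose
  $O(\log n)$ coordinates greedily and try every point supported on
  them. The analysis uses Lagrange's theorem, averaging and a union
  bound. The only subroutine is the standard subgroup membership test.
\end{abstract}

\section{Introduction}

Valiant's approach to lower bounds for linear circuits \cite{Val77}
calls for a rigid matrix: a short list of vectors such that every
subspace of small dimension is far from one of them. In the \emph{Remote
Point Problem} (RPP) of Alon, Panigrahy and Yekhanin \cite{APY09}, the
subspace is given as input, and a deterministic algorithm has to find a
single vector far from it in Hamming distance. For a subspace of
$\F_2^n$ of dimension $k\le n/2$, they reach distance
$\frac{cn\log k}{k}$ in polynomial time, for any constant $c$.

Arvind and Srinivasan \cite{AS10} considered subgroups $\mcH$ of
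$\mcG^n$ with $|\mcH|\le|\mcG|^k$, where $\mcG$ is a fixed finite group.
Their main result is that, for every constant $c$ and $k\le n/2$, the
same distance $\frac{cn\log k}{k}$ can be reached
\begin{itemize}
\item[(a)] in $\NC^2$, if $\mcG$ is Abelian, and
\item[(b)] in polynomial time, if $\mcG$ is arbitrary.
\end{itemize}

All these algorithms reduce the problem to finding a point outside
polynomially many small subgroups. In \cite{APY09} and in (b), the point
is built one coordinate at a time with a pessimistic estimator, which
takes linearly many sequential steps. Part (a) therefore has a different
and much heavier proof. It takes the small bias spaces of Azar, Motwani
and Naor \cite{AMN98}, which rest on character sum estimates. It
transfers them to $\mcG^n$ by the structure theorem for Abelian groups,
views them as expanding generator sets, and shows by expander walks that
such sets have few points in any small subgroup. Alon observed that the
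expander mixing lemma can replace the walks (see \cite{AS10}), but the
small bias spaces are still needed.

Later work follows the same two routes. Jalan and Moshkovitz \cite{JM21}
speed up (a) with smaller expanding generator sets, and Chen, Moore and
Russell \cite{CMR13} construct such sets for nonabelian $\mcG$. Volk
\cite{Vol26} observed that, over finite fields, running the algorithm of
\cite{APY09} with other parameters gives distance
$\Omega(n\log n/\max\{k,\log n\})$.

\subsubsection*{Results of this paper}

\noindent\textbf{1.}~~We give a single short proof of (a) and (b) that
uses no small bias spaces, characters or expanders
(Corollary~\ref{cor:main}). A small subgroup has many \emph{check
coordinates}, at which the earlier entries rule out at least half the
values. If a set $T$ contains enough check coordinates of each subgroup
to be avoided, then some point supported on $T$ avoids them all. The
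greedy rule finds such a $T$ of size $O(\log n)$. This one bound makes
the greedy rule fast in parallel and also allows exhaustive search over
the points supported on $T$.

\medskip
\noindent\textbf{2.}~~The same proof gives slightly more than (a) and
(b). It reaches Volk's distance over every finite group
(Theorem~\ref{thm:general}). Moreover, with the membership test of
\cite{AKV05} it runs in $\NC^2$ for nonabelian $\mcG$ too, as asked for
in \cite{AS10}.

\medskip
Several ingredients are borrowed. The grouping of coordinates in Step~1
of Theorem~\ref{thm:half} and the division into blocks in
Theorem~\ref{thm:general} are from \cite{APY09}, where vectors of small
support are also used to build rigid sets. Asking for distance $\log n$
rather than $\log k$ in each block is Volk's idea \cite{Vol26}. Formula
\eqref{eq:order} below is the order formula for Sims's stabilizer chain
\cite{Sim70}, and greedy choice with exponential weights is a standard
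method \cite{ES73,Rag88}. Our contribution is to apply that method to
the \emph{support} of the remote point instead of its entries.

\section{Preliminaries}

Throughout, $\mcG$ is a fixed nontrivial finite group with identity $1$,
$n\ge2$, and $\log$ means $\log_2$. Let $A$ be a finite set of positive
integers. A point $x\in\mcG^A$ is \emph{supported on} $T\subseteq A$ if
$x_i=1$ for all $i\notin T$. For a subgroup $\mcK$ of $\mcG^A$, the
\emph{dimension} of $\mcK$ is $\delta(\mcK)=\log_{|\mcG|}|\mcK|$, and
$\Delta(x,\mcK)$ is the least Hamming distance from $x$ to an element of
$\mcK$. We write $x|_B$ and $\mcK|_B$ for the projections to the
coordinates in $B\subseteq A$. Note that $\mcK|_B$ is a subgroup of
$\mcG^B$ of dimension at most $\delta(\mcK)$, and that generators of
$\mcK$ project to generators of $\mcK|_B$.

An instance of the RPP over $\mcG$ consists of generators of a subgroup
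$\mcH$ of $\mcG^n$ and an integer $r\ge0$. A solution is a point $x$
with $\Delta(x,\mcH)>r$. A \emph{$(k,\rho)$-algorithm} is a
deterministic algorithm that solves every solvable instance with
$\delta(\mcH)\le k$ and $r\le\rho$.

\subsection{Membership Testing}

A \emph{membership test} decides whether a given $y\in\mcG^n$ lies in
the subgroup generated by a given list of elements of $\mcG^n$. The
following standard facts, which \cite{AS10} also uses, are the only
results we import.

\begin{theorem}\label{thm:membership}
  For every fixed $\mcG$, membership can be tested in deterministic
  polynomial time {\rm\cite{Sim70,FHL80}}. For every fixed Abelian
  $\mcG$, it can be tested in $\NC^2$ {\rm\cite{MC87,BDHM92}}.
\end{theorem}

In the first case one views $\mcG^n$ as a permutation group on
$\mcG\times[n]$. In the second, the test amounts to solving linear
equations modulo the constant $|\mcG|$.

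\section{Check Coordinates and Small Supports}

Let $\mcK$ be a subgroup of $\mcG^A$. For $i\in A$, consider the
following subgroup of $\mcG$:
\[
  \mcK_i=\{x_i \mid x\in\mcK \text{ and } x_j=1
  \text{ for all } j\in A \text{ with } j<i\}.
\]
The elements of $\mcK$ that are trivial before coordinate $i$ form a
group, which $x\mapsto x_i$ maps homomorphically onto $\mcK_i$. The
kernel consists of the elements that are trivial at $i$ as well.
Applying this to each $i\in A$ in increasing order gives
\begin{equation}\label{eq:order}
  |\mcK|=\prod_{i\in A}|\mcK_i|.
\end{equation}
Call $i$ a \emph{check coordinate} of $\mcK$ if $\mcK_i\ne\mcG$, and let
$D(\mcK)$ be the set of check coordinates. We have $g\in\mcK_i$ exactly
when $(1,\ldots,1,g)\in\mcK|_{A\cap[i]}$. So one parallel batch of
membership tests computes all the $\mcK_i$, and hence $D(\mcK)$.

\begin{lemma}\label{lem:checks}
  Let $\mcK$ be a subgroup of $\mcG^A$.
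  \begin{enumerate}
  \item[(i)] $|D(\mcK)|\ge|A|-\delta(\mcK)$.
  \item[(ii)] For any $T\subseteq A$, a uniformly random point supported
    on $T$ lies in $\mcK$ with probability at most
    $2^{-|T\cap D(\mcK)|}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By \eqref{eq:order}, $|\mcK|\ge|\mcG|^{|A|-|D(\mcK)|}$, which is (i).
  For (ii), let $\mcK'$ be the subgroup of elements of $\mcK$ supported
  on $T$. Then $\mcK'_i\subseteq\mcK_i$ for all $i$, and $\mcK'_i$ is
  trivial for $i\notin T$. By \eqref{eq:order} for $\mcK'$, the
  probability is
  \[
    \frac{|\mcK'|}{|\mcG|^{|T|}}\le\prod_{i\in T}\frac{|\mcK_i|}{|\mcG|}.
  \]
  By Lagrange's theorem, each factor with $i\in D(\mcK)$ is at most
  $1/2$.
\end{proof}

To avoid several subgroups at once, we need a small $T$ for which these
probabilities sum to less than $1$.

\begin{lemma}\label{lem:greedy}
  Let $s\ge0$ and $N\ge1$ be integers with $88s\le N$. Let
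  $D_1,\ldots,D_m\subseteq[N]$ each have size at least $N/4$, where
  $m\le2^s$, and put
  \[
    \Phi(T)=\sum_{j=1}^m 2^{-|T\cap D_j|}.
  \]
  Start with $T=\emptyset$, and in each of $11s+1$ rounds replace $T$ by
  $T\cup\{i\}$, where $i\in[N]$ minimizes $\Phi(T\cup\{i\})$. Then the
  final $T$ satisfies $\Phi(T)<1$.
\end{lemma}

\begin{proof}
  Before each round, $|T|\le 11s\le N/8$. So for each $j$, a uniformly
  random $i\in[N]$ lies in $D_j\setminus T$ with probability at least
  $1/8$. In that case adding $i$ halves the $j$th term of $\Phi$, and
  otherwise the term is unchanged. Hence the average of
  $\Phi(T\cup\{i\})$ over $i$, and therefore its minimum, is at most
  $\frac{15}{16}\Phi(T)$. Since $\Phi(\emptyset)\le2^s$ and
  $(15/16)^{11}<1/2$, we end with
  $\Phi(T)\le2^s(15/16)^{11s+1}<1$.
\end{proof}

\section{Remote Point Problem for Finite Groups}

We first treat subgroups whose dimension is at most half the length. We
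call the length $N$, because the result will be applied to blocks inside
$[n]$; the resource bounds still refer to $n$.

\begin{theorem}\label{thm:half}
  Let $1\le N\le n$, and let $r=O(\log n)$ be an integer with
  $0\le r\le N/440$. Given a subgroup $\mcH$ of $\mcG^N$ with
  $\delta(\mcH)\le N/2$, a point $x\in\mcG^N$ with $\Delta(x,\mcH)>r$
  can be found in deterministic polynomial time, and in $\NC^2$ if
  $\mcG$ is Abelian.
\end{theorem}

\begin{proof}
  The algorithm has three steps.
  \begin{enumerate}
  \item Split $[N]$ into its residue classes modulo $5r+1$. Let $\mcA$
    be the family of sets obtained from $[N]$ by deleting $r$ classes.
    Compute $D_A=D(\mcH|_A)$ for every $A\in\mcA$.
  \item Run the procedure of Lemma~\ref{lem:greedy} on the sets $D_A$,
    with $s=5r$, to obtain $T$.
  \item Try all $x\in\mcG^N$ supported on $T$. Output the first one such
    that $x|_A\notin\mcH|_A$ for every $A\in\mcA$.
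  \end{enumerate}

  \emph{Correctness.} We have $|\mcA|\le\binom{5r+1}{r}\le2^{5r}$. Any
  $r$ classes contain at most
  $r\bigl(\frac{N}{5r+1}+1\bigr)\le\frac N5+r\le\frac N4$ coordinates.
  So Lemma~\ref{lem:checks}(i) gives
  $|D_A|\ge\frac{3N}{4}-\frac N2=\frac N4$ for every $A\in\mcA$. As
  $88s=440r\le N$, Lemma~\ref{lem:greedy} applies.

  If $x$ is a uniformly random point supported on $T$, then $x|_A$ is a
  uniformly random point supported on $T\cap A$. By
  Lemma~\ref{lem:checks}(ii) and the union bound,
  \[
    \Pr\bigl[x|_A\in\mcH|_A\text{ for some }A\in\mcA\bigr]
    \le\sum_{A\in\mcA}2^{-|T\cap D_A|}=\Phi(T)<1.
  \]
  Thus Step~3 outputs some $x$. If $x$ differed from some $h\in\mcH$ in
  at most $r$ coordinates, then deleting $r$ suitable classes would
  remove all the differences. This would give $x|_A=h|_A\in\mcH|_A$ for
  some $A\in\mcA$, contrary to the choice of $x$. Hence
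  $\Delta(x,\mcH)>r$.

  \emph{Complexity.} There are at most $2^{5r}$ sets $A$ and at most
  $|\mcG|^{55r+1}$ candidates $x$, and both numbers are polynomial in
  $n$. So Steps~1 and~3 each need one parallel batch of polynomially
  many membership tests. Step~2 makes no membership tests and has
  $55r+1=O(\log n)$ rounds. A round computes the $O(\log n)$-bit
  integers $2^{55r+1}\Phi(T\cup\{i\})$ for all $i$ in parallel, and
  selects the first $i$ giving the minimum. This involves only counting,
  iterated addition and comparison, each of which takes polynomial size
  and depth $O(\log n)$. Hence Step~2 is in $\NC^2$, and
  Theorem~\ref{thm:membership} gives both claimed bounds.
\end{proof}

Smaller dimensions are handled block by block, as in \cite{APY09,Vol26}.

\begin{theorem}\label{thm:general}
  Fix $c>0$. Given a subgroup $\mcH$ of $\mcG^n$ with
  $\delta(\mcH)\le n/2$, let $k=\max\{1,\delta(\mcH)\}$. A point $x$
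  with
  \[
    \Delta(x,\mcH)>\min\Bigl\{\frac{n}{880},\ \frac{cn\log n}{k}\Bigr\}
  \]
  can be found in deterministic polynomial time, and in $\NC^2$ if
  $\mcG$ is Abelian.
\end{theorem}

\begin{proof}
  We may assume that $c$ is an integer. Put $N=\lceil2k\rceil$, so that
  $N\le n$ and $N\le3k$, and put
  $r=\min\{\lfloor N/440\rfloor,\,6c\lceil\log n\rceil\}$. Take
  $\lfloor n/N\rfloor\ge n/(2N)$ disjoint intervals of length $N$ in
  $[n]$. For each interval $B$ we have $\delta(\mcH|_B)\le N/2$, so
  Theorem~\ref{thm:half} provides $x|_B$ at distance at least $r+1$ from
  $\mcH|_B$. Set the remaining coordinates of $x$ to $1$. Summing over
  the intervals,
  \[
    \Delta(x,\mcH)\ge\frac{n}{2N}(r+1)
    >\frac{n}{2N}\min\Bigl\{\frac{N}{440},\,6c\log n\Bigr\}
    \ge\min\Bigl\{\frac{n}{880},\,\frac{cn\log n}{k}\Bigr\}.
  \]

  The intervals are processed in parallel. The number $N$ is the least
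  integer $N\ge2$ with $|\mcH|^2\le|\mcG|^N$. By \eqref{eq:order}, it is
  found with one batch of membership tests followed by iterated products
  and comparisons, which are in $\NC^2$. A circuit can run the algorithm
  for all possible values of $N$ at once and select the right output.
\end{proof}

We now read off (a) and (b) in the form stated in \cite{AS10}.

\begin{corollary}\label{cor:main}
  For every constant $c>0$ and every $k\le n/2$, the RPP over $\mcG$ has
  a polynomial-time $(k,\frac{cn\log k}{k})$-algorithm. If $\mcG$ is
  Abelian, it has such an algorithm in $\NC^2$.
\end{corollary}

\begin{proof}
  Choose a constant $k_0\ge1$ such that
  $\frac{c\log k}{k}\le\frac1{880}$ for all $k\ge k_0$. If $k\ge k_0$
  and $\delta(\mcH)\le k$, then both terms of the minimum in
  Theorem~\ref{thm:general} are at least $\frac{cn\log k}{k}$. So a
  solution always exists, and that algorithm finds one.

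  In the degenerate range $k<k_0$ there may be no solution (take $c=k=2$
  and $r=n$), but brute force finds a \emph{farthest} point. Indeed,
  $|\mcH|$ is at most a constant $b$, so we can list $\mcH$ by forming
  all products of at most $b$ generators. Give coordinates $i$ and $j$
  the same type if $h_i=h_j$ for all $h\in\mcH$. There are at most
  $|\mcG|^b$ types, and $\Delta(x,\mcH)$ depends only on how often each
  element of $\mcG$ occurs in $x$ within each type. There are
  polynomially many such tables of counts. In $\NC^2$ we try one $x$ for
  each table and keep the farthest.
\end{proof}

\section{Discussion}

Commutativity entered only through Theorem~\ref{thm:membership}. As
recorded in \cite{AS10}, the work of Arvind, Kurur and Vijayaraghavan
\cite{AKV05} gives an $\NC^2$ membership test for subgroups of $\mcG^n$,
for every fixed finite $\mcG$. With that deeper subroutine,
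Theorem~\ref{thm:general} and Corollary~\ref{cor:main} hold in $\NC^2$
for all $\mcG$, with the same proofs.

An expanding generator set is chosen without looking at $\mcH$, so it
has to work for all inputs at once. The RPP does not require this, and
letting the candidates depend on $\mcH$ is what makes the argument
elementary. In return, we obtain no explicit generator sets, and the
exponent in our polynomial bounds is $O(1+c\log|\mcG|)$, whereas the
search space in \cite{AS10} has an exponent independent of $\mcG$. We
have not optimized the constants. Reaching distance $\omega(\log n)$ in
polynomial time at dimension $n/2$ remains open, even over $\F_2$.

\end{document}
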